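\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\ds}{{\rm d}_\Omega^s}
\newcommand{\dO}{{\rm d}_\Omega}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal fine boundary regularity for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve the Dirichlet problem for the $s$-fractional $p$-Laplacian in a $C^{1,1}$ domain, with bounded reaction. We prove that $u/\ds$ is H\"older continuous up to the boundary with exponent $\min\{s,s/(p-1)\}$ in three cases: for all $p$ and $s$ if $u$ has constant sign, and for solutions of any sign if $s<\max\{1/2,(p-1)/p\}$ or if $p$ is close to $2$. No larger exponent is ever possible. In the remaining case we obtain every exponent below $1-s$.
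\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^{1,1}$, and let $\dO(x)={\rm dist}(x,\Omega^c)$. Given $p>1$, $s\in(0,1)$ and $f\in L^\infty(\Omega)$, let $u\in W^{s,p}_0(\Omega)$ be the weak solution of
\begin{equation}\label{dir}
\begin{cases}(-\Delta)^s_p\,u=f&\text{in }\Omega\\ u=0&\text{in }\Omega^c.\end{cases}
\end{equation}
Iannizzotto and Mosconi \cite{IM}, completing their work with Squassina on $p\ge2$ \cite{IMS1}, proved that
\begin{equation}\label{est}
\Big\|\frac u{\ds}\Big\|_{C^\alpha(\overline\Omega)}\le C\|f\|_{L^\infty(\Omega)}^{\frac1{p-1}}
\end{equation}
for some undetermined $\alpha>0$. The optimal $\alpha$ is asked for in \cite[Problem 3.5]{I}, where it is conjectured that the supremum of the admissible exponents is $s$. The relevant number turns out to be
\[\ba=\min\Big\{s,\ \frac s{p-1}\Big\}.\]

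\begin{theorem}\label{main}
Estimate \eqref{est} holds with $\alpha=\ba$ and $C=C(N,p,s,\Omega)$ in each of the following cases:
\begin{itemize}
\item[(i)] $s<\max\{1/2,\,(p-1)/p\}$;
\item[(ii)] $p,s$ are arbitrary and there is $\varrho>0$ such that $u$ has constant sign in each ball $B_\varrho(z)$, $z\in\partial\Omega$ (here $C$ also depends on $\varrho$);
\item[(iii)] $|p-2|<\eps_0$, for a suitable $\eps_0=\eps_0(N,s,\Omega)>0$.
\end{itemize}
If $s\ge\max\{1/2,\,(p-1)/p\}$, then \eqref{est} holds for all $f$ and all $\alpha<1-s$, with $C$ depending also on $\alpha$.
\end{theorem}

\begin{theorem}\label{sharp}
For all $p$, $s$ and $\Omega$ there is $f\in L^\infty(\Omega)$ such that $u\ge0$ and $u/\ds\notin C^\alpha(\overline\Omega)$ for every $\alpha>\ba$.
\end{theorem}

So the conjecture is false for every $p>2$. For $p\le2$ it is true, endpoint included, in cases (i)--(iii).

We expect \eqref{est} to hold with $\alpha=\ba$ without any restriction, but we have not proved this. The open case is that of solutions changing sign at the boundary, with $s\ge\max\{1/2,(p-1)/p\}$ and $p$ away from $2$. There our exponent is explicit, but we do not claim that it exceeds the one of \cite{IM} when $s$ is near $1$. Section \ref{sec6} reduces this case to a Liouville theorem in the half-space.

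\subsection{Related results}
For $p=2$, H\"older continuity of $u/\ds$ is due to Ros-Oton and Serra \cite{RS}, who reached every $\alpha<s$ in \cite{RS2}. For smooth domains and $s\ne1/2$, Grubb \cite{G} obtained $\alpha=s$.

For $p\ne2$, sharp interior exponents are known \cite{BLS,GL,BT}, and the optimal global regularity is $u\in C^s(\R^N)$ \cite{IM}. Recently \eqref{est} has been extended to $f\in L^q(\Omega)$, $q>N/s$ \cite{IM2}. Nystr\"om \cite{N} has proved a boundary Harnack inequality, with H\"older continuous quotients, in Reifenberg flat domains for $2\le p<2/(1-s)$. In both papers the exponent of the quotient is undetermined, and we know of no earlier explicit exponent for $p\ne2$. For $p\ge2$, \cite{N} also classifies the nonnegative half-space solutions with finite tail, which overlaps with our Lemma \ref{pos}, and it studies the linearized operator through the transformation \eqref{doob} below.

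\subsection{Motivations and applications}
By the comparison principle, case (ii) covers every $f\ge0$. It also covers nonnegative solutions of $(-\Delta)^s_pu=g(x,u)$ with $g(\cdot,u)$ bounded, such as the torsion function and the first eigenfunction. For all these solutions and all $p,s$, the fractional normal derivative belongs to $C^{\ba}(\partial\Omega)$.

\subsection{Sketch of the proof}
We replace the iteration of weak Harnack inequalities in \cite{IMS1,IM} by a blow-up argument, in the spirit of \cite{S,RS1,RS2}. The known estimate \eqref{est} supplies the compactness.

After rescaling, the solution has the form $ch+w$, where $h$ is the rescaled $\ds$, the function $w$ has size one, and $c$ may be arbitrarily large. We first prove an interior estimate for $w$ which is uniform in $c$. It uses the doubling of variables of Ishii and Lions \cite{IL}, applied to this operator in \cite{BT}. Thanks to it, the blow-up can be centered on the boundary. At the exponent $\ba$ the tails may diverge logarithmically, so the limit equation holds only up to a constant.

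If $c\to\infty$, the limit equation is linear. It reduces to a convolution equation on the line, whose symbol has no zeros in $0<\Re z\le\ba$. If $c$ stays bounded, the limit is a nonlinear solution in the half-space. We classify it when it has constant sign or sublinear growth. Case (i) is exactly the condition $s+\ba<1$.

\subsection{Plan of the paper}
Section \ref{sec2} contains known results and tail estimates, and Section \ref{sec3} the interior estimate. Blow-up limits are constructed in Section \ref{sec4} and classified in Section \ref{sec5}. The two theorems are proved in Section \ref{sec6}. Appendix \ref{appa} lists some elementary inequalities, and Appendix \ref{appb} studies the symbol.

\smallskip\noindent{\bf Notations.} We set $\HH=\{x_N>0\}$, $B_R^+=B_R\cap\HH$, $h_0(x)=(x_N)_+^s$, $J(t)=|t|^{p-2}t$ and $K(z)=|z|^{-N-ps}$. We fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
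\[K_\rho(z)=\chi(|z|/\rho)K(z),\qquad K^\rho=K-K_\rho .\]
Inside integrals, $\delta u$ means $u(x)-u(y)$, and kernels are evaluated at $x-y$ unless otherwise stated. We write $a\simeq b$ if $a/C\le b\le Ca$.

\section{Preliminaries}\label{sec2}

\subsection{Functional setting and known results}
Let $D$ be open and let $u\in W^{s,p}_{\rm loc}(D)$ have finite tail, that is, $\int|u|^{p-1}(1+|x|)^{-N-ps}dx<\infty$. We define $\LL=\frac12(-\Delta)^s_p$ by
\[\langle\LL u,\varphi\rangle=\frac12\iint J(\delta u)\,\delta\varphi\,K\,dx\,dy\]
for $\varphi\in W^{s,p}(\R^N)$ compactly supported in $D$. The operator $\LL_\Lambda$ is defined in the same way with $K_\Lambda$, and needs no tail condition.

Two standard facts will be used freely (see \cite[Propositions 2.3, 2.4]{IM}). The first is \emph{comparison}: if $D$ is bounded, $u_1,u_2$ are continuous on $\overline D$, $\LL u_1\le\LL u_2$ in $D$ and $u_1\le u_2$ in $D^c$, then $u_1\le u_2$. To see this, test with $(u_1-u_2-\eps)_+$. The second is \emph{superposition}: if $\tilde u=u$ near $\overline D$, then in $D$
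\[\LL\tilde u-\LL u=\int\big[J(u(x)-\tilde u(y))-J(u(x)-u(y))\big]K\,dy.\]

\begin{proposition}\label{known}
Let $\Omega$ be a bounded $C^{1,1}$ domain.
\begin{itemize}
\item[(i)] {\rm\cite[Theorems 1.1, 2.7]{IM}} Estimate \eqref{est} holds for some $\alpha=\alpha_0>0$. Moreover $\|u\|_{C^s(\R^N)}\le C\|f\|_{L^\infty(\Omega)}^{1/(p-1)}$.
\item[(ii)] {\rm\cite[Proposition 2.8]{IM}, \cite[Theorem 4.4]{IMS}} The torsion function, which solves $\LL\psi=1$ in $\Omega$ and vanishes in $\Omega^c$, satisfies $\psi\simeq\ds$.
\item[(iii)] {\rm\cite[Proposition 2.10]{IM}} Let $0\in\partial\Omega$ and $\varphi\in C_c^\infty(B_1)$, $0\le\varphi\le1$. There are $\rho,\lambda_0,C>0$ such that, for $R\le\rho$ and $|\lambda|\le\lambda_0$,
\[\big|\LL\big((1+\lambda\varphi(\cdot/R))\,\ds\big)\big|\le C(1+|\lambda|R^{-s})\quad\text{in }B_\rho\cap\Omega.\]
\end{itemize}
\end{proposition}

By (iii) with $\lambda=0$, the function $\LL\ds$ is bounded in a strip $\{0<\dO<\rho_\Omega\}$. From now on we fix $\varphi_0\in C_c^\infty(B_1)$ with $0\le\varphi_0\le1$ and $\varphi_0=1$ in $B_{1/2}$. Apply (iii) to a domain which is flat near $0$, rescale by $R$, and let $R\to0$. This gives
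\begin{equation}\label{bar}
|\LL((1+\lambda\varphi_0)h_0)|\le C|\lambda|\quad\text{in }B_1^+,\qquad|\lambda|\le\lambda_0 .
\end{equation}
In particular $\LL h_0=0$ in $\HH$.

\subsection{Perturbations of the distance function}
Set
\[F(A,t)=J(A+t)-J(A),\qquad\kappa(c)=(1+|c|)^{p-2},\]
\[F_c(A,t)=\frac{F(cA,t)}{\kappa(c)}\quad(c\in\R),\qquad F_{\pm\infty}(A,t)=(p-1)|A|^{p-2}t.\]
For $A\ne0$, the function $F_c(A,t)$ is strictly increasing in $t$ and jointly continuous in $(p,c,A,t)$, where $c\in[-\infty,\infty]$.

A \emph{rescaled domain} is the image of $\Omega$ under a similarity which magnifies lengths by a factor $1/r$. We denote its distance function by $d$, and set $h=d^s$ and $E_R=\{x\in B_R:1/R\le d(x)\le R\}$. When working on $E_R$ we assume that $Rr$ is small in terms of $\Omega$, so that $d$ is uniformly $C^{1,1}$ in $\{0<d<4R\}$. The half-space is also allowed. For $c\in\R$, the equation
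\begin{equation}\label{pert}
\LL(ch+w)-\LL(ch)=\kappa(c)g
\end{equation}
can be written as $\mathcal M_{c,\Lambda}w+T^\Lambda=g$, where
\[\langle\mathcal M_{c,\Lambda}w,\varphi\rangle=\frac12\iint F_c(\delta h,\delta w)\,\delta\varphi\,K_\Lambda,\qquad T^\Lambda(x)=\int F_c(\delta h,\delta w)K^\Lambda\,dy.\]
In the next two lemmas the constants may depend on $R$, but not on $c$ or $r$.

\begin{lemma}\label{avg}
Let $x\in E_R$. For $-1<\sigma\le0$ and $\rho>0$,
\begin{equation}\label{G}
\fint_{B_\rho(x)}|\delta h|^\sigma dy\le C\min\{\rho,1\}^\sigma.
\end{equation}
If $\rho\ge1$, $0<\mu\le p-1$ and $\tau(y)=(1+h(y))\rho^{\ba}$, then
\begin{equation}\label{M}
\fint_{B_\rho(x)}\tau\,(|c\,\delta h|+\tau)^{\mu-1}dy\le C(1+|c|)^{\mu-1}\rho^{s(\mu+1)}.
\end{equation}
\end{lemma}
\begin{proof}
Where $d(x)/2\le d(y)\le2d(x)$ we have $|\delta h|\simeq|\delta d|$, and the level sets of $d$ have area at most $C\rho^{N-1}$ in $B_\rho(x)$. Elsewhere $|\delta h|\ge1/C$. The coarea formula gives \eqref{G}.

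For \eqref{M}, note that $\ba\max\{1,\mu\}\le s$. If $\mu\ge1$ or $|c|\le1$, the integrand is at most $C(1+|c|)^{\mu-1}\rho^{(s+\ba)\mu}$. Otherwise it is at most $C|c|^{\mu-1}\rho^{\ba}(|\delta h|^{\mu-1}+|\delta h|^\mu)$, and we use \eqref{G}.
\end{proof}

\begin{lemma}\label{tail}
Let $0<\theta<\min\{1,p-1\}$ and $x,x'\in E_R$. Suppose $|t(y)|\le C(1+h(y))(1+|y|)^{\ba}$. Then for $\Lambda>0$ and $\rho_0\ge\max\{1,2|x-x'|\}$,
\begin{multline}\label{frozen}
\int_{|y-x|\ge\rho_0}\big|F_c(h(x)-h(y),t(y))K^\Lambda(x-y)-F_c(h(x')-h(y),t(y))K^\Lambda(x'-y)\big|\,dy\\ \le C|x-x'|^\theta\rho_0^{-s\theta}.
\end{multline}
If $|w(y)|\le Ch(y)(1+|y|)^{\ba}$, then $\osc_{E_R}T^\Lambda\le C\Lambda^{-\ba\theta}$ for $\Lambda\ge8R$.
\end{lemma}
\begin{proof}
Consider a dyadic shell $|y-x|\simeq\rho$, on which $|t|\le C\tau$. By \eqref{a1} and \eqref{M} with $\mu=p-1$, the change of kernel contributes at most $C|x-x'|/\rho$. By \eqref{a4} and \eqref{M} with $\mu=p-1-\theta$, the change from $h(x)$ to $h(x')$ contributes at most $C|x-x'|^\theta\rho^{-s\theta}$. Summing over the shells gives \eqref{frozen}.

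For the last claim we must also replace $w(x)-w(y)$ by $w(x')-w(y)$. By \eqref{a5} and \eqref{M}, this costs at most $C\rho^{-\ba\theta}$ on each shell.
\end{proof}

\section{Interior estimate}\label{sec3}

We first evaluate the equation at a contact point. For $b=0$ this is the viscosity property of weak solutions (compare \cite{KKL}). What we need is uniformity in $b$.

\begin{lemma}\label{contact}
Let $b\in\R$, and let $H,W\in C(\R^N)$ have finite tail, with $W\in W^{s,p}$ near $x_0$. Let $H,\psi\in C^{1,1}(B_1(x_0))$ have first and second derivatives bounded by $A_0$, and suppose
\[|\nabla H(x_0)|\ge\frac1{A_0},\qquad|b\nabla H(x_0)+\nabla\psi(x_0)|\ge\frac{1+|b|}{A_0}.\]
Assume that $\LL(bH+W)-\LL(bH)\le\kappa(b)G$ near $x_0$ for a constant $G$, and that $W-\psi$ attains its maximum over $B_1(x_0)$ at $x_0$. Then for $\rho\le\rho_0$
\[\int F_b\big(H(x_0)-H(y),W(x_0)-W(y)\big)K^\rho(x_0-y)\,dy\le G+C\rho^{p-ps},\]
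where $\rho_0$ and $C$ depend only on $N,p,s,A_0$.
\end{lemma}
\begin{proof}
Adding $|x-x_0|^2$ and a constant to $\psi$, we may assume that the maximum is strict and equal to $0$. Test the inequality with $\zeta=(W-\psi+\eps)_+\chi_{B_1(x_0)}$, whose support shrinks to $x_0$ as $\eps\to0$. By monotonicity of $F_b$,
\[\iint F_b(\delta H,\delta W)\,\delta\zeta\,K_\rho\ge\iint F_b(\delta H,\delta\psi)\,\delta\zeta\,K_\rho=:I.\]
It suffices to show that $|I|\le C\rho^{p-ps}\int\zeta$. Indeed, the integral against $K^\rho$ is continuous in $x$, so we can then divide by $\int\zeta$ and let $\eps\to0$.

After a rotation, $\xi=(x',H(x))$ is a $C^{1,1}$ system of coordinates on a ball of fixed radius around $x_0$. In these coordinates $\psi$ becomes $\Psi\in C^{1,1}$. The kernel $K_\rho$, multiplied by the Jacobians, becomes a symmetric kernel $\tilde K(\xi,\xi+z)$ supported in $|z|\le C\rho$, with
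\[\tilde K(\xi,\xi+z)\le CK(z),\qquad|\tilde K(\xi,\xi+z)-\tilde K(\xi,\xi-z)|\le C|z|K(z).\]
Set $\ell=be_N+\nabla\Psi(\xi)$. For small $\eps$ we have $|\ell|\simeq1+|b|$ on the support of $\zeta$. By \eqref{a1},
\[F\big(-bz_N,\Psi(\xi)-\Psi(\xi+z)\big)=\big[J(bz_N)-J(\ell\cdot z)\big]+O\big(|z|^2(|\ell\cdot z|+|z|^2)^{p-2}\big).\]
The bracket is odd in $z$ and bounded by $C|z|(|\ell\cdot z|+|z|)^{p-2}$. Since $p-2>-1$, the averages of the bracket's modulus and of the remainder over the sphere $|z|=t$ are at most $C\kappa(b)t^{p-1}$ and $C\kappa(b)t^p$. Hence the integral against $\tilde K$ over $|z|>\eps'$ is at most $C\kappa(b)\rho^{p-ps}$ in modulus, uniformly in $\eps'>0$. Letting $\eps'\to0$ proves the bound on $I$.
\end{proof}

\begin{proposition}\label{int}
Let $\gamma\in(s,1)$ satisfy $\gamma(p-2)<ps$. In a rescaled domain with $d(0)=4$, let $w\in C(\R^N)\cap C^s(B_2)\cap W^{s,p}_{\rm loc}(B_2)$ satisfy $|w(y)|\le h(y)(1+|y|)^{\ba}$. Suppose that, for some $c\in\R$ and $\eta\in(0,1]$,
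\begin{equation}\label{force}
|\LL(ch+w)-\LL(ch)|\le\begin{cases}\eta^{p-1}&\text{if }p\ge2\\ \eta\,\kappa(c)&\text{if }p<2\end{cases}\qquad\text{in }B_2 .
\end{equation}
Then, with $C=C(N,p,s,\gamma,\Omega)$,
\[|w(x)-w(y)|\le C\big(|x-y|^\gamma+\eta|x-y|^s\big)\qquad\text{for }x,y\in B_{1/2}.\]
\end{proposition}
\begin{proof}
\emph{Step 1: rescaling.} Let $\omega(t)=t^\gamma+\eta t^s$ and
\[M=\sup_{x\ne y\in B_1}\min\{1-|x|,1-|y|\}\frac{|w(x)-w(y)|}{\omega(|x-y|)}<\infty.\]
Suppose that $M\to\infty$ along a sequence of data, whose index we omit. Choose $\bar x,\bar y$ at which the quotient is at least $M/2$, and set
\[r=|\bar x-\bar y|,\qquad\ell=\min\{1-|\bar x|,1-|\bar y|\},\qquad\eps=|w(\bar x)-w(\bar y)|\le C.\]
Then $r/\ell\to0$, $\eps\ge M\eta r^s/2$, and $\eps r^{-\gamma}\ge M/(2\ell)$. Define
\[W(x)=\frac{w(\bar y+rx)-w(\bar y)}\eps,\qquad H(x)=\frac{h(\bar y+rx)-h(\bar y)}r,\qquad b=\frac{cr}\eps .\]
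We have
\begin{equation}\label{modW}
|W(x)-W(y)|\le C\max\{|x-y|^s,|x-y|^\gamma\}\qquad\text{for }|x|\le\frac\ell{4r},\ |x-y|\le\frac1r .
\end{equation}
For $|x-y|\le\ell/(4r)$ this follows from the definition of $M$. Otherwise it follows from $|w|\le C$ and $\eps(\ell/r)^\gamma\ge1$.

The quantity $\kappa(b)\eps^{p-1}r^{-ps}=(|c|r+\eps)^{p-2}\eps r^{-ps}$ is increasing in $\eps$. Since $\eps\ge M\eta r^s/2$, it is at least $(M/2)^{p-1}$ times the right-hand side of \eqref{force}. Hence
\[|\LL(bH+W)-\LL(bH)|\le o(1)\kappa(b)\quad\text{on bounded sets}.\]
Along a subsequence, $b\to b_\infty\in[-\infty,\infty]$ and $H\to\nu\cdot x$ in $C^1_{\rm loc}$ with $\nu\ne0$. Also $W$ converges locally uniformly to a nonconstant $W_\infty$, which satisfies \eqref{modW} in all of $\R^N$.

\emph{Step 2: contact points.} Fix $\gamma'\in(\gamma,1)$ and let $\phi(z)=\lambda(1+|z|^2)^{\gamma'/2}$. Take $\lambda>0$ so small that
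\[m=\sup_{x,y}\big[W_\infty(x)-W_\infty(y)-\phi(x-y)\big]>0,\]
and also $|\nabla\phi|\le|b_\infty\nu|/2$ if $b_\infty\ne0$. Along a maximizing sequence $(x_n,y_n)$ the differences $x_n-y_n$ are bounded, and the translates $W_\infty(\cdot+y_n)-W_\infty(y_n)$ have a convergent subsequence. By a diagonal argument we can move $\bar y$ by $o(\ell)$, keeping the bounds of Step 1, so that $m$ is attained at a pair $(a,0)$. Then
\[e_0:=W_\infty(a)-W_\infty(0)>0,\qquad a\ne0,\qquad\nabla\phi(a)\ne0.\]

The function $W-\phi-|\cdot-a|^2$ attains its maximum over $\overline B_2(a)$ at some $\xi\to a$. The function $W+\phi(a-\cdot)+|\cdot|^2$ attains its minimum over $\overline B_2$ at some $\xi'\to0$. By the choice of $\lambda$, Lemma \ref{contact} applies at $\xi$, and with the signs reversed at $\xi'$, with $A_0$ independent of the index. Set
\[P(x;k)=\int F_b(\delta H,\delta W)\,k(x-y)\,dy.\]
For small $\rho$ we obtain
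\begin{equation}\label{two}
P(\xi;K^\rho)-P(\xi';K^\rho)\le o(1)+C\rho^{p-ps}.
\end{equation}

\emph{Step 3: intermediate distances.} Let $\Lambda>1$ and $k=K^\rho-K^\Lambda\ge0$. By \eqref{a2} and \eqref{G} the integrands are equi-integrable, so $P(\xi;k)-P(\xi';k)$ converges to
\[\int\Big[F_{b_\infty}\big(-\nu\cdot z,W_\infty(a)-W_\infty(a+z)\big)-F_{b_\infty}\big(-\nu\cdot z,W_\infty(0)-W_\infty(z)\big)\Big]k(z)\,dz.\]
By maximality, $W_\infty(a+z)-W_\infty(z)\le e_0$ for all $z$, so the integrand is nonnegative. Equality cannot hold for all $z$, because $W_\infty$ grows sublinearly. Hence the limit is at least some $I_0>0$, for all small $\rho$ and all large $\Lambda$.

\emph{Step 4: large distances.} Let $\theta=\gamma'\min\{1,p-1\}$ and
\[A=b(H(\xi)-H(y)),\quad A'=b(H(\xi')-H(y)),\quad t=W(\xi)-W(y),\quad t'=W(\xi')-W(y).\]
Note that $t-t'$ does not depend on $y$ and tends to $e_0$. We have $\kappa(b)[P(\xi;K^\Lambda)-P(\xi';K^\Lambda)]=\mathcal G+\mathcal E$, where
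\[\mathcal G=\int[F(A,t)-F(A,t')]K^\Lambda(\xi-y)\,dy\ge0,\]
\[\mathcal E=\int\big[F(A,t')K^\Lambda(\xi-y)-F(A',t')K^\Lambda(\xi'-y)\big]dy.\]
On a shell $|y-\xi|\simeq R\le1/r$ we have $|t'|\le CR^\gamma$ and $|A-A'|\le C|b|$. By \eqref{a1}, \eqref{a4} and \eqref{G}, its contribution to $|\mathcal E|$ is at most a constant times
\[a_R:=R^{\gamma-\theta-ps}(|b|R+R^\gamma)^{p-2}.\]
By \eqref{frozen} in the original variables, the region $|y-\xi|\ge1/r$ contributes at most $C\kappa(c)r^{\theta+ps}\eps^{1-p}$. This is at most $Ca_{1/r}$, because $n:=\eps r^{-\gamma}\ge1$ and
\[a_{1/r}=r^{\theta+ps}\eps^{1-p}\,n(|c|+n)^{p-2}.\]
So $|\mathcal E|\le C\sum a_R$, where here and below we sum over dyadic $R\in[\Lambda/2,1/r]$.

If $p\le2$, then $a_R\le\kappa(b)R^{\gamma(p-1)-\theta-ps}$, and so $|\mathcal E|\le C\kappa(b)\Lambda^{-ps}$. If $p>2$, set $\Sigma=|b|^{p-2}\sum R^{p-2-ps}$. Then
\[|\mathcal E|\le C\Lambda^{\gamma-\theta}\Sigma+C\Lambda^{\gamma(p-2)-ps}.\]
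On the other hand, by \eqref{a1},
\[F(A,t)-F(A,t')\ge C^{-1}|A+t'|^{p-2}\ge C^{-1}|A|^{p-2}-C|t'|^{p-2},\]
and $|A|\ge|b|R/C$ on a fixed fraction of each shell. Hence $\mathcal G\ge\Sigma/C-C\Lambda^{\gamma(p-2)-ps}$. Since $\theta>\gamma$, for large $\Lambda$ the terms containing $\Sigma$ have a nonnegative sum.

In both cases $\liminf[P(\xi;K^\Lambda)-P(\xi';K^\Lambda)]\ge-I_0/2$ if $\Lambda$ is large. Together with Step 3, this contradicts \eqref{two} for small $\rho$.
\end{proof}

\section{Blow-up limits}\label{sec4}

Fix $0<\alpha_0\le\beta\le\ba$. We consider functions $V$ with
\begin{equation}\label{mod}
|V(x)-V(y)|\le C\big(|x-y|^{\alpha_0}+|x-y|^\beta\big).
\end{equation}

\begin{definition}\label{prof}
A \emph{profile} is a pair $(c,V)$, where $c\in[-\infty,\infty]$ and $V$ satisfies \eqref{mod} in $\overline\HH$, such that $w=h_0V$ has the following properties.
\begin{itemize}
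\item[(a)] $\iint_{B\times B}F_c(\delta h_0,\delta w)\,\delta w\,K<\infty$ for every ball $B\Subset\HH$.
\item[(b)] For every $\Lambda\ge1$ there is $T_\Lambda\in L^\infty_{\rm loc}(\HH)$ such that $\mathcal M_{c,\Lambda}w=T_\Lambda$ in $\mathcal D'(\HH)$. Moreover $\osc T_\Lambda\to0$ on compact subsets of $\HH$ as $\Lambda\to\infty$.
\end{itemize}
\end{definition}

If $c$ is finite, then $U=(c+V)h_0\in W^{s,p}_{\rm loc}(\HH)$. Since $\LL h_0=0$, in this case $\LL_\Lambda U$ is also a function whose oscillation on compact sets tends to $0$.

\begin{proposition}\label{stab}
Let $\Omega_k$ be rescaled domains with $r_k\to0$, such that $0\in\partial\Omega_k$ with inner normal $e_N$. Let $V_k$ satisfy \eqref{mod} in $\overline\Omega_k$ with a fixed constant, and $V_k(0)=0$. Suppose that, on each compact subset of $\HH$ and for large $k$, $w_k=h_kV_k$ solves \eqref{pert} with $c=c_k$ and $g=g_k$. Suppose also that $g_k\to g$ weakly$^*$ in $L^\infty_{\rm loc}(\HH)$.

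Then, along a subsequence, $c_k\to c$ and $V_k\to V$ locally uniformly, and $(c,V)$ satisfies Definition \ref{prof} with $g+T_\Lambda$ in place of $T_\Lambda$ in the equation. In particular, if $g=0$ then $(c,V)$ is a profile.
\end{proposition}
\begin{proof}
Extend $V_k$ to $\R^N$ with the same modulus of continuity and apply the Arzel\`a--Ascoli theorem. Note that $h_k\to h_0$ locally uniformly. We have $\mathcal M_{c_k,\Lambda}w_k=g_k-T_k^\Lambda$. By Lemma \ref{tail} (and by \eqref{a2}, \eqref{G} for bounded distances), the right-hand side has bounded oscillation on compact sets.

Let $\zeta\in C_c^\infty(\HH)$, $0\le\zeta\le1$, and $q=\max\{p,2\}$. Test the equation with $\zeta^q(w_k-m_k)$, where $m_k$ is chosen so that this function has mean zero. Then only the oscillation of the right-hand side matters. Set $\Phi_k(t)=F_{c_k}(\delta h_k,t)t$. By \eqref{a3}, \eqref{a2} and \eqref{G},
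\[\iint\max\{\zeta(x),\zeta(y)\}^q\,\Phi_k(\delta w_k)K_\Lambda\le C+C\iint\Phi_k(C|\delta\zeta|)K_\Lambda\le C.\]
Property (a) follows by Fatou's lemma. The same three inequalities give, for $\varphi\in C_c^\infty(\HH)$, $\nu\in(0,1)$ and small $\rho$,
\[\iint_{|x-y|<\rho}|F_{c_k}(\delta h_k,\delta w_k)\,\delta\varphi|\,K\le C\nu+C_\nu\rho^{p-ps}.\]
Away from the diagonal the integrands converge a.e., and they are equi-integrable by \eqref{a2} and \eqref{G}. Hence $\mathcal M_{c_k,\Lambda}w_k\to\mathcal M_{c,\Lambda}w$ in $\mathcal D'(\HH)$.

It follows that $-T_k^\Lambda$ converges in $\mathcal D'(\HH)$. Having bounded oscillation, it is locally bounded, and its limit $T_\Lambda$ inherits the oscillation estimate of Lemma \ref{tail}.
\end{proof}

\begin{remark}\label{unif}
The constants in Appendix \ref{appa} and in Lemmas \ref{avg}, \ref{tail}, \ref{contact} are locally uniform in $p$, and $F_c$ is continuous in $p$. So in the last two proofs we may let $p=p_k$ converge along the sequence. Thus the constant in Proposition \ref{int} is locally uniform in $p$, and Proposition \ref{stab} remains true for convergent sequences $p_k$ and $\beta_k\le\ba(p_k)$.
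\end{remark}

\section{Liouville theorems}\label{sec5}

In this section $(c,V)$ is a profile, and $\tilde B=B_1(4e_N)$. We will use barriers modified on a distant set, as in \cite{RS,IMS1,IM}.

\begin{lemma}\label{lin}
If $c=\pm\infty$ or $p=2$, then $V$ is constant.
\end{lemma}
\begin{proof}
\emph{Step 1: regularization.} The operator $\mathcal M_{c,\Lambda}$ is now a multiple of the linear operator $L_\Lambda$ with kernel $|\delta h_0|^{p-2}K_\Lambda$. We write $L$ for the operator without truncation. If $\lambda>0$ and $a_N=0$, then
\[L_\Lambda\big(h_0V(\lambda\cdot+a)\big)=\lambda^s\big(L_{\lambda\Lambda}(h_0V)\big)(\lambda\cdot+a).\]
So averaging $V(\lambda x+a)$ against a smooth approximate identity in $(\lambda,a)$ gives a profile which is smooth in $\HH$. We may therefore assume that $V$ is smooth in $\HH$.

By the computation in Lemma \ref{contact}, $L_\Lambda(h_0V)$ is then a continuous function, given by a principal value integral. Since $Lh_0=\LL h_0=0$, for bounded smooth $V$ we have
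\begin{equation}\label{doob}
L(h_0V)(x)={\rm p.v.}\int_\HH|\delta h_0|^{p-2}h_0(y)\,\delta V\,K\,dy.
\end{equation}
Dividing \eqref{bar} by $\lambda$ and letting $\lambda\to0$ gives $|L(\varphi_0h_0)|\le C$ in $B_1^+$.

\emph{Step 2: $V$ depends only on $x_N$.} Let $a_N=0$ and $D=V(\cdot+a)-V$. This function is bounded, and $L(h_0D)=0$ by Definition \ref{prof}(b). Suppose that $m=\sup D>0$. For large $R$ set $Z=h_0(m-D(R\,\cdot))$, so that $Z\ge0$ and $LZ=0$. The mean of $D(R\,\cdot)$ over $\tilde B$ is $O(R^{\beta-1})$, so $\int_{\tilde B}Z\ge m/C$. For a small $\lambda>0$ independent of $R$, we then have
\[L\big(\lambda\varphi_0h_0-Z\chi_{\tilde B^c}\big)\le C\lambda-m/C<0\quad\text{in }B_1^+.\]
The function in brackets is nonpositive outside $B_1^+$, and it cannot have a positive maximum in $B_1^+$. Hence $D\le m-\lambda$ in $B_{R/2}^+$ for all large $R$, which is a contradiction. So $D\le0$, and replacing $a$ by $-a$ gives $D=0$.

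\emph{Step 3: a convolution equation.} Subtract $V(0)$ from $V$ and set $g(t)=V(e^te_N)$. After another average over dilations, $g$ and all its derivatives are $O(e^{\alpha_0t}+e^{\beta t})$. Let $V_n=V\chi(x_N/n)$ and $g_n(t)=V_n(e^te_N)$. In \eqref{doob} we integrate in $y'$ and set $y_N=e^{t+\tau}$. This gives $L(h_0V_n)(e^te_N)=C_0e^{-st}Pg_n(t)$ with $C_0>0$, where
\[Pg(t)={\rm p.v.}\int_\R(g(t)-g(t+\tau))\,j(\tau)\,d\tau,\]
\begin{equation}\label{j}
j(\tau)=e^{-s\tau}(1-e^{-s\tau})^{p-2}(1-e^{-\tau})^{-1-ps},\qquad j(-\tau)=e^{-\tau}j(\tau)\qquad(\tau>0).
\end{equation}
On a fixed compact set and for large $n$, the gradient of $L_\Lambda(h_0(V-V_n))$ is bounded, uniformly in $\Lambda$, by
\[C\int_{y_N>n}y_N^{ps}\big(y_N^{-s}+|y|^{-1}\big)K(y)\,dy\le Cn^{-s}.\]
By Definition \ref{prof}(b), the local oscillation of $e^{-st}Pg_n$ therefore tends to $0$. Hence $Qg_n\to0$ in distributions, where $Q=(\partial_t-s)P$.

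Write $j=j_1+j_2$, with $j_2(\tau)=(1-\chi(\tau))j(\tau)$, and let $P_1$ be the operator with kernel $j_1$. Integration by parts gives
\[Qg=P_1(g'-sg)+(g'-sg)\int j_2+\int g(\cdot+\tau)\,(j_2'+sj_2)(\tau)\,d\tau .\]
Since $j_2'+sj_2=O(e^{-2s\tau})$, this formula also makes sense for $g$ itself, and $Qg_n\to Qg$ locally uniformly. Thus $Qg=0$.

\emph{Step 4: conclusion.} Let $\mathcal S$ be the Schwartz class. For $0<\sigma<2s$, the operator $Q$ maps $e^{\sigma t}\mathcal S$ into itself. It multiplies the transform $\hat g(z)=\int e^{-zt}g\,dt$, $\Re z=\sigma$, by the function ${\sf q}(z)$ of Lemma \ref{symb}. By that lemma we can fix $\sigma_1\in(0,\alpha_0)$ and $\sigma_2\in(\ba,2s)$ such that $1/{\sf q}$ is holomorphic and bounded for $\sigma_1\le\Re z\le\sigma_2$.

Split $g=g_-+g_+$, with $g_-=\chi g\in e^{\sigma_1t}\mathcal S$ and $g_+\in e^{\sigma_2t}\mathcal S$. The function $\phi=Qg_-=-Qg_+$ belongs to both spaces, so $\hat\phi$ is holomorphic and rapidly decreasing in the strip. Now $g_-$ and $-g_+$ are the inverse transforms of $\hat\phi/{\sf q}$ along the two edges of the strip. By Cauchy's theorem they coincide, so $g=0$.
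\end{proof}

\begin{lemma}\label{pos}
If $c$ is finite and $v=c+V$ has constant sign, then $V$ is constant.
\end{lemma}
\begin{proof}
We may assume that $U=h_0v\ge0$. Note that $U\le C(1+|x|)^\lambda$ with $\lambda=s+\ba$, and that $\lambda(p-1)\le ps$.

\emph{Step 1: $U$ has finite tail and $\LL U=0$.} Suppose that $0\le\tilde U\le m$ in $\R^N$ and that $\LL\tilde U=g$ in a ball $B$ of radius comparable to $R$. Comparison with $\mu\psi_B$ and with $m-\mu\psi_B$, where $\psi_B$ is the torsion function of $B$ and $\mu>0$, gives
\begin{equation}\label{const}
\sup_B|g|\le\osc_Bg+Cm^{p-1}R^{-ps}.
\end{equation}
For $R\ge1$ let $g_R=\LL(U\chi_{B_{4R}})$. In $B_{2R}^+$, as $\Lambda\to\infty$,
\[g_R(x)=\LL_\Lambda U(x)+\int_{|y|>4R}\big[J(U(x))-J(U(x)-U(y))\big]K_\Lambda\,dy+o(1).\]
Let $\theta=\min\{1,p-1\}$. As $x$ varies in $B_{2R}^+$, the integrand varies by at most
\[C\big(R^{\lambda\theta}|y|^{\lambda(p-1-\theta)}+R|y|^{\lambda(p-1)-1}\big)K(y).\]
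Hence $\osc_{B_{2R}^+}g_R\le C$. By \eqref{const}, $|g_R|\le C$ in $B_{2R}^+$, uniformly in $R$. By superposition and \eqref{a6}, in $B_2^+$ we have
\[g_1-g_R\ge\frac1C\int_{B_{4R}\setminus B_4}U^{p-1}K(y)\,dy-C.\]
So $U$ has finite tail, and $\LL U$ is a constant $g_0$.

The functions $\hat U_R=R^{-ps/(p-1)}U(R\,\cdot)$, $R\ge1$, solve the same equation, and they are locally equicontinuous by \eqref{mod}. Moreover $\int_{|y|>\rho}\hat U_R^{p-1}K(y)\,dy\to0$ as $R\to\infty$, for each $\rho>0$. Hence $\hat U_R\to0$ locally uniformly. Applying \eqref{const} to $\hat U_R\chi_{B_4}$ gives $g_0=0$.

\emph{Step 2: tail bound.} Let $x\in\HH$, $z=(x',0)$ and $R\ge x_N$. Set $\tilde U=R^{-s}U(z+R\,\cdot)$ and $I=\int_{|y|>4}\tilde U^{p-1}K(y)\,dy$. Let $\psi$ be the torsion function of $B_1(e_N)$. By \eqref{a6},
\[\LL\big(\mu\psi+\tilde U\chi_{B_4^c}\big)\le C\mu^{p-1}-I/C\quad\text{in }B_1(e_N).\]
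The right-hand side vanishes for some $\mu\simeq I^{1/(p-1)}$, and then comparison gives $\tilde U\ge\mu\psi$. Evaluating at $(x_N/R)e_N$ we get $I\le Cv(x)^{p-1}$. Set $U_R=R^{-s}U(R\,\cdot)$ and $m=\inf v$. It follows that
\begin{equation}\label{tb}
\limsup_{R\to\infty}\int_{|y|>1}U_R^{p-1}K(y)\,dy\le Cm^{p-1},\qquad\sup_{R\ge1}\int\frac{U_R^{p-1}}{(1+|y|)^{N+ps}}\,dy<\infty .
\end{equation}

\emph{Step 3: $v$ is bounded.} We adapt the touching argument of \cite{CS}. Let $\ell(x)=1-|x+e_N/4|$, and let $t\ge0$ be the least number such that $U_R\le t\ell^{-N/(p-1)}$ in $\{\ell>0\}$. If $t>0$, equality holds at some $x_0\in\HH$. Let $\ell_0=\ell(x_0)$. Apply Lemma \ref{contact} with $b=0$ to $U_R(x_0+\ell_0\cdot/8)/U_R(x_0)$. Together with \eqref{a6} and \eqref{tb}, it gives for small $\rho$
\[\frac{U_R(x_0)^{p-1}}{C(\rho\ell_0)^{ps}}-\frac C{(\rho\ell_0)^{N+ps}}\le C\rho^p\,\frac{U_R(x_0)^{p-1}}{(\rho\ell_0)^{ps}}.\]
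Fixing $\rho$ small, we get $U_R(x_0)^{p-1}\le C\ell_0^{-N}$, that is, $t\le C$. Hence $U_R\le C(1+|x|)^s$ for all $R\ge1$.

Now let $z\in\partial\HH$ with $|z|\le1$, and let $\psi$ be the torsion function of the annulus $\{1<|x-z+e_N|<4\}$. The function $\LL(U_R\chi_{B_2(z)})$ is bounded in $\HH\cap B_1(z)$, and $\psi\ge1/C$ in $\HH\cap B_2(z)\setminus B_1(z)$. By comparison, $U_R\le C\psi$ in $\HH\cap B_1(z)$. Thus $U_R(z+te_N)\le Ct^s$ for $t<1$. Since $R$ is arbitrary, $v$ is bounded.

\emph{Step 4: conclusion.} Suppose that $m<M=\sup v$. For each $R$, on at least half of $\tilde B$ we have either $v(R\,\cdot)\le(m+M)/2$ or $v(R\,\cdot)\ge(m+M)/2$. One of these alternatives holds along a sequence $R\to\infty$.

In the first case, let $W=U_R$ in $\tilde B$ and $W=M(1-\lambda\varphi_0)h_0$ elsewhere. By \eqref{bar} and superposition, $\LL W\ge c_1-C\lambda$ in $B_1^+$, where $c_1>0$ does not depend on $R$ or on the small number $\lambda>0$. Fix $\lambda\le c_1/C$. Comparison gives $v\le M(1-\lambda)$ in $B_{R/2}^+$, which is impossible as $R\to\infty$.

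In the second case $m>0$ by \eqref{tb}. The barrier $m(1+\lambda\varphi_0)h_0$ then gives $v\ge m(1+\lambda)$ in $B_{R/2}^+$ in the same way, which is again impossible.
\end{proof}

\begin{lemma}\label{sub}
Let $c$ be finite, and suppose that for some $\gamma\in(s+\beta,1)$
\begin{equation}\label{extra}
|V(x)-V(y)|\le C(1+x_N)^\beta\Big(\frac{|x-y|}{x_N}\Big)^\gamma\qquad\text{for }|x-y|<\frac{x_N}8 .
\end{equation}
Then $V$ is constant.
\end{lemma}
\begin{proof}
Let $U=(c+V)h_0$.

\emph{Step 1: a maximum principle.} Let $a_N\ge0$, $D=U(\cdot+a)-U$ and $m=\sup_{\HH^c}D\ge0$. Assume that $D$ is bounded and that, for each $\eps>0$, the set $\{D>m+\eps\}$ lies in a slab $\{1/C\le x_N\le C\}$. We claim that $D\le m$.

Fix $\eps>0$; the constants below may depend on it. For large $R$ and $t\ge m+\eps$, set
\[\psi=\|D\|_\infty\min\{|x|/R,1\},\qquad\zeta=(D-\psi-t)_+ .\]
The function $\zeta$ is supported in the intersection of the slab with $\overline B_R$. Testing with $\zeta(\cdot-a)-\zeta$, which has mean zero, we get
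\begin{equation}\label{zero}
\lim_{\Lambda\to\infty}\iint_{\{\zeta(x)>\zeta(y)\}}F(\delta U,\delta D)\,\delta\zeta\,K_\Lambda=0 .
\end{equation}
On the domain of integration $\delta D\ge\delta\zeta+\delta\psi$. So where the integrand is negative, both $|\delta D|$ and $\delta\zeta$ are at most $|\delta\psi|$. By \eqref{a1},
\[F(\delta U,\delta D)\,\delta\zeta\ge-C(|\delta U|+|\delta\psi|)^{p-2}|\delta\psi|^2.\]
By \eqref{mod} and \eqref{extra}, we have $|\delta U|+|\delta\psi|\le C(R+|x-y|)^\beta|x-y|^s$ when $\zeta(x)>0$. The negative part of the integral in \eqref{zero} is therefore at most
\[CR^{-ps}|\{\zeta>0\}|\quad\text{if }p\le2,\qquad CR^{\beta(p-2)-2s}|\{\zeta>0\}|\quad\text{if }p>2.\]
If $y_N<-a_N$, then $F(\delta U,\delta D)\,\delta\zeta=F(U(x),D(x))\zeta(x)$. Here $D(x)\ge\eps$ and $|U(x)|\le CR^\beta$. So these pairs contribute at least $C^{-1}R^{-\beta(2-p)_+}\int\zeta$.

Since $\beta\le\ba$, in both cases there is $\sigma>0$ such that $\int\zeta\le CR^{-\sigma}|\{\zeta>0\}|$. For $\Phi(t)=\int(D-\psi-t)_+$ this reads $\Phi\le-CR^{-\sigma}\Phi'$. Hence
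\[\Phi(m+2\eps)\le CR^Ne^{-\eps R^\sigma/C}\to0\qquad\text{as }R\to\infty.\]
By Fatou's lemma $D\le m+2\eps$, and the claim follows.

\emph{Step 2: sliding.} If $a_N=0$, then $|D|\le Cx_N^s$ in $\HH$ by \eqref{mod}, and $|D|\le Cx_N^{s+\beta-\gamma}$ for large $x_N$ by \eqref{extra}. Step 1 applies with $m=0$, both to $a$ and to $-a$. So $U$ depends only on $x_N$.

Now take $a=te_N$ with $t>0$. Again $D\to0$ as $x_N\to\infty$, and $D$ is continuous. Step 1, applied to $\pm U$, gives
\[\min_{[0,t]}U\le U(\xi+t)-U(\xi)\le\max_{[0,t]}U\qquad\text{for all }\xi\ge0.\]
Let $\xi_+$ and $\xi_-$ be a maximum and a minimum point of $U$ on an interval $[0,T]$. If $\xi_-<\xi_+$, the upper bound gives $U(\xi_+)-U(\xi_-)\le U(\xi_+)$, so $U(\xi_-)\ge0$. If $\xi_+<\xi_-$, the lower bound gives $U(\xi_+)\le0$. So $U$ has constant sign, and Lemma \ref{pos} applies.
\end{proof}

\section{Conclusion and optimality}\label{sec6}

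\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta\le\ba$ be the exponent to be reached. In case (i), and in the last assertion of the theorem, we have $s+\beta<1$. Fix $\gamma$ as in Proposition \ref{int}, with $\gamma>s+\beta$ whenever $s+\beta<1$. This is possible because $(s+\ba)(p-2)<ps$.

By homogeneity we may assume $\|f\|_{L^\infty(\Omega)}\le1$. By Proposition \ref{known}, $v=u/\ds$ is bounded in $C^{\alpha_0}(\overline\Omega)$, and we may take $\alpha_0<\beta$. For $\sigma\in(0,1]$ set
\[\omega(t)=t^\beta+\sigma t^{\alpha_0},\qquad M=\sup_{x\ne y\in\overline\Omega}\frac{|v(x)-v(y)|}{\omega(|x-y|)}<\infty .\]
It suffices to bound $M$ independently of $\sigma$ and $f$, and then let $\sigma\to0$. Suppose instead that $M\to\infty$ along a sequence.

\emph{Step 1: rescaling.} For $x_0\in\overline\Omega$ and $r\le1$ set
\begin{equation}\label{resc}
\eps=M\omega(r),\qquad c=\frac{v(x_0)}\eps,\qquad V=\frac{v(x_0+r\,\cdot)-v(x_0)}\eps,\qquad w=hV,
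\end{equation}
in the rescaled domain $(\Omega-x_0)/r$. Then $|V(x)-V(y)|\le\max\{|x-y|^{\alpha_0},|x-y|^\beta\}$. In the strip $\{0<d<\rho_\Omega/r\}$ we have
\begin{equation}\label{req}
\LL(ch+w)-\LL(ch)=r^s\eps^{1-p}\Big(\frac f2-J(v(x_0))\,\LL\ds\Big)(x_0+r\,\cdot).
\end{equation}
Recall that $\eps\ge Mr^{\ba}$. If $p\ge2$, then $r^s\eps^{1-p}\le M^{1-p}$. If $p<2$, then $|c|\le C/\eps$ gives
\[\frac{r^s\eps^{1-p}}{\kappa(c)}\le Cr^s(\eps^{1-p}+\eps^{-1})\le CM^{1-p}.\]
So the bound in \eqref{force} holds with some $\eta\to0$, uniformly in $x_0$ and $r$. We apply Proposition \ref{int} with $x_0=x$ and $r=\dO(x)/4$. For a fixed small $\rho>0$, whenever $\dO(x)\le\rho$ and $t:=|x-y|/\dO(x)<1/8$, we obtain
\begin{equation}\label{inter}
|v(x)-v(y)|\le C_1M\,\omega(\dO(x))\,(t^\gamma+\eta t^s).
\end{equation}

\emph{Step 2: blow-up.} Choose $x,y$ such that $|v(x)-v(y)|\ge M\omega(r)/2$, where $r=|x-y|$. Since $v$ is bounded, $r\to0$. Since $u$ is bounded in $C^s$, so is $v$ away from $\partial\Omega$, and hence $\dO(x)\le\rho$ eventually. For $t\le1$ we have $t^\beta\omega(\dO(x))\le\omega(t\,\dO(x))$. So if $t=r/\dO(x)<1/8$, then \eqref{inter} gives
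\[\tfrac12\le C_1(t^{\gamma-\beta}+\eta).\]
Therefore $\dO(x)\le Cr$.

Apply \eqref{resc} with this $r$ and with $x_0$ the boundary point nearest to $x$, and rotate the axes. By Proposition \ref{stab}, a subsequence converges to a profile $(c,V)$. The rescaled points $x,y$ stay in a bounded set, so $V$ is not constant. By \eqref{inter}, $V$ satisfies \eqref{extra}.

Lemma \ref{lin} shows that $c$ is finite. If $s+\beta<1$, we have a contradiction with Lemma \ref{sub}. In case (ii) the function $c+V$ has constant sign, and we have a contradiction with Lemma \ref{pos}.

\emph{Step 3: case} (iii). Suppose that \eqref{est} with $\alpha=\ba(p_k)$ fails for a sequence $p_k\to2$. By what we have just proved, we can use $\alpha_0=\min\{s,1-s\}/4$ for all large $k$. For each $k$ the quantity $M$ is unbounded. So we can choose $f$ and $\sigma$ with $M$ as large as we please in terms of all the constants which depend on $p_k$. By Remark \ref{unif}, the constant $C_1$ does not depend on $k$, and Steps 1 and 2 produce a nonconstant profile for $p=2$. This contradicts Lemma \ref{lin}.
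\end{proof}

\begin{remark}
The restriction $s+\beta<1$ was needed only to apply Lemma \ref{sub}. Hence \eqref{est} holds with $\alpha=\ba$ for any $p,s$ such that every profile with $\beta=\ba$ and finite $c$ has constant $V$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume that $0\in\partial\Omega$ with inner normal $e_N$.

\emph{Case $p>2$.} Let $r_k=8^{-k}$. For a large $k_0$ set
\[u=\sum_{k\ge k_0}u_k,\qquad u_k(x)=k^{-2}r_k^{\frac{ps}{p-1}}\varphi_0\Big(\frac x{r_k}-2e_N\Big).\]
The series converges in $W^{s,p}_0(\Omega)$. Since $p>2$, the function $\LL\varphi_0$ is bounded, so $|\LL u_k|\le C$ by scaling. The balls $B_k'=B_{6r_k/5}(2r_ke_N)$ are disjoint. Let $x\in B_i'$; if $x$ lies in none of these balls, read $u_i=0$ below. By superposition,
\[|\LL u(x)-\LL u_i(x)|\le C\sum_{k\ne i}\int_{{\rm supp}\,u_k}\big(u_i(x)^{p-1}+u_k(y)^{p-1}\big)K\,dy\le C+C\sum_kk^{-2(p-1)}.\]
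So $f=2\LL u$ is bounded. However, $u/\ds$ vanishes at $r_ke_N$ and is comparable to $k^{-2}r_k^{s/(p-1)}$ at $2r_ke_N$.

\emph{Case $p\le2$.} Choose $r_k\to0$ such that $r_{k+1}/r_k\to0$ and $(\LL\ds)(r_k\,\cdot)$ converges weakly$^*$ in $L^\infty_{\rm loc}(\HH)$ to some $g_0$. Let $f=1+\chi_E$, where $E$ is the union of the balls $B_{r_k}(2r_ke_N)$ with $k$ even. By comparison with the torsion function, $u\ge0$ and $v(0)>0$, where $v=u/\ds$.

Suppose that $v\in C^\alpha(\overline\Omega)$ for some $\alpha>s$. Rescale as in \eqref{resc}, with $x_0=0$, $r=r_k$, and $\eps=r_k^s$. Then $V_k$ satisfies \eqref{mod} with $\beta=s$, and $V_k\to0$. By \eqref{req}, the right-hand sides $g_k$ in \eqref{pert} converge weakly$^*$ to
\[v(0)^{2-p}\Big(\frac{f_\infty}2-v(0)^{p-1}g_0\Big),\]
where $f_\infty=1+\chi_{B_1(2e_N)}$ along even $k$ and $f_\infty=1$ along odd $k$. Since the limit $w$ is $0$, Proposition \ref{stab} shows that both these functions are constant. But their difference is not constant.
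\end{proof}

\appendix

\section{Some elementary inequalities}\label{appa}

All constants here are locally uniform in $p>1$. From $F(A,t)=(p-1)\int_0^t|A+\tau|^{p-2}d\tau$ we get
\begin{equation}\label{a1}
|F(A,t)|\simeq(|A|+|t|)^{p-2}|t|\simeq(|A+t|+|t|)^{p-2}|t|.
\end{equation}
Note that $(|A|+|t|)^{p-2}|t|$ is increasing in $|t|$. Since $(|cA|+|t|)/(1+|c|)$ lies between $|A|$ and $|t|$,
\begin{equation}\label{a2}
|F_c(A,t)|\le C|t|\big(|A|^{p-2}+|t|^{p-2}\big).
\end{equation}

For $q=\max\{p,2\}$ and $\zeta,\nu\in(0,1]$ we have
\begin{equation}\label{a3}
\zeta^{q-1}|F_c(A,t)\tau|\le\nu\zeta^qF_c(A,t)t+C_\nu F_c(A,\tau)\tau .
\end{equation}
This is clear if $|\tau|\le\nu\zeta|t|$. Otherwise \eqref{a1} gives $|F_c(A,t)|\le C(\nu\zeta)^{1-q}|F_c(A,\tau)|$.

Let $0<\theta\le\min\{1,p-1\}$ and $|t|,|t'|\le\tau$. Set $S=|A|+\tau$ and $S'=|A'|+\tau$. Then
\begin{align}
|F(A,t)-F(A',t)|&\le C\tau|A-A'|^\theta\big(S^{p-2-\theta}+(S')^{p-2-\theta}\big),\label{a4}\\
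|F(A,t)-F(A,t')|&\le C\tau^{1-\theta}|t-t'|^\theta S^{p-2}.\label{a5}
\end{align}
To prove \eqref{a4}, assume $S\ge S'$. If $\tau\ge S/10$, use $|J(a)-J(b)|\le C|a-b|^\theta(|a|+|b|)^{p-1-\theta}$. If $|A-A'|\ge S/10$, apply \eqref{a1} to each term. In the remaining case $|J''|\le CS^{p-3}$ on the relevant interval, so the left-hand side is at most $C\tau|A-A'|S^{p-3}$. Inequality \eqref{a5} follows from the same bound on $J$ if $\tau\ge S/10$, and from the mean value theorem otherwise.

Finally, distinguishing whether $b\le a/2$ or not, we find for $a,b\ge0$
\begin{equation}\label{a6}
-J(b-a)=J(a-b)\ge C^{-1}a^{p-1}-Cb^{p-1}.
\end{equation}

\section{The symbol of the linearized operator}\label{appb}

Let $j$ be as in \eqref{j}. For $0<\Re z<s$ we have $Pe^{zt}=S(z)e^{zt}$, where
\[S(z)=\int_0^\infty\big[(1-e^{z\tau})+e^{-\tau}(1-e^{-z\tau})\big]j\,d\tau=\int_0^\infty(1-e^{z\tau})(1-e^{-(1+z)\tau})\,j\,d\tau .\]

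\begin{lemma}\label{symb}
The function ${\sf q}(z)=(z-s)S(z)$ extends holomorphically to $0<\Re z<2s$. It has no zeros in $0<\Re z\le\ba$. Moreover $|{\sf q}(z)|\to\infty$ as $|\Im z|\to\infty$, uniformly on closed substrips.
\end{lemma}

The proof rests on an inequality for Euler's Beta function.

\begin{lemma}\label{beta}
Let $q>0$, $\mu\ge1$, and $\zeta=a+ib$ with $b>0$ and $0<a\le\min\{1,1/q\}$. Set $\phi=B(\mu-\zeta,q)/B(\mu,q)$. Then $\Im\big((\phi-1)/\zeta\big)>0$.
\end{lemma}
\begin{proof}
Let $n(m)$ be the number of integers $k\ge0$ with $\mu+k<m<\mu+k+q$, so that $n(m)\le\min\{m,q+1\}$. The series for the digamma function gives
\[\log\phi=\int_\mu^\infty\Big(\frac1{m-\zeta}-\frac1m\Big)n(m)\,dm=\zeta Y(\mu)-|\zeta|^2T,\]
where
\[Y(m)=\int_m^\infty\frac{n(t)}{|t-\zeta|^2}\,dt,\qquad T=\int_\mu^\infty\frac{n(m)}{m|m-\zeta|^2}\,dm .\]
Set $\vartheta=bY(\mu)$, $\varkappa=a/b$ and $\vartheta_0=\arctan\varkappa$. The claim is equivalent to
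\begin{equation}\label{goal}
e^{-|\zeta|^2T}e^{\varkappa\vartheta}(\cos\vartheta-\varkappa\sin\vartheta)<1 .
\end{equation}
The function $e^{\varkappa\vartheta}(\cos\vartheta-\varkappa\sin\vartheta)$ decreases from $1$ on $[0,\pi]$ and is nonpositive on $[\pi,3\pi/2-\vartheta_0]$. So we may assume that $\vartheta+\vartheta_0>3\pi/2$.

The number $\vartheta$ increases with $q$. For integer $q$ it equals $\sum_{k=0}^{q-1}\arctan\frac b{\mu+k-a}$. Since $a\le2-a$, we have $\vartheta_0+\arctan\frac b{2-a}\le\frac\pi2$. Therefore
\[\frac{3\pi}2<\vartheta+\vartheta_0\le\pi+\sum_{k=3}^{\lceil q\rceil}\arctan\frac b{k-a}.\]
This forces $q>3$, and hence $a<1/3$. The last sum is then at most $3bq/8$, so $bq>4\pi/3$. Thus $\varkappa\le1/(bq)<1/4$ and $\vartheta>4$.

Let $y=m-a\ge2m/3$ and $A=2(q+1)/3$, so that $n(m)\le\frac32\min\{y,A\}$. Using $1+\log X\le2\sqrt{X/e}$, we find
\[Y(m)\le\frac32\int_y^\infty\frac{\min\{t,A\}}{t^2}\,dt\le3\sqrt{\frac A{ey}},\qquad\text{so}\quad mY(m)^2\le\frac{9(q+1)}e\le\frac{12q}e .\]
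Consequently
\[Y(\mu)^3=3\int_\mu^\infty Y(m)^2\frac{n(m)}{|m-\zeta|^2}\,dm\le14\,qT.\]
Since $\vartheta>4$ and $\varkappa<1/4$,
\[|\zeta|^2T\ge\frac{\vartheta^3}{14\,qb}>\frac{\vartheta+1/8}{qb}\ge\varkappa\vartheta+\frac12\log(1+\varkappa^2).\]
As $\cos\vartheta-\varkappa\sin\vartheta\le\sqrt{1+\varkappa^2}$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{symb}]
With $j=j_1+j_2$ as in Lemma \ref{lin},
\[S(z)={\rm p.v.}\int(1-e^{z\tau})j_1\,d\tau+\int j_2\,d\tau+\frac1{z-s}\int e^{z\tau}(j_2'+sj_2)\,d\tau .\]
This gives the extension, and it shows that ${\sf q}(s)=\int(e^{s\tau}j_2)'\,d\tau=1$.

Let $z=a+ib$ and $|b|\to\infty$. The last term tends to $0$. For any $\eps>0$, the real part of the first term is at least
\[{\rm p.v.}\int_{|\tau|<\eps}(1-e^{a\tau})j_1\,d\tau+\int_{|\tau|>\eps}(1-e^{a\tau}\cos b\tau)j_1\,d\tau.\]
The first integral is small with $\eps$, and the second has a nonnegative limit by the Riemann--Lebesgue lemma. Hence $\liminf\Re S\ge\int j_2>0$, uniformly on closed substrips.

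For real $z\in(0,s)$ we clearly have $S(z)<0$. By symmetry it remains to consider $b>0$ and $0<a\le\ba$. If $a<s$, then
\[-\Im\frac{S(z)}z=\int_0^\infty\Im\Big(\frac{e^{z\tau}-1}z\Big)j\,d\tau+\int_0^\infty\Big(\int_0^\tau e^{-at}\sin bt\,dt\Big)e^{-\tau}j\,d\tau .\]
The second term is nonnegative, because $e^{-at}$ is decreasing. In the first term we expand $(1-e^{-\tau})^{-1-ps}=\sum_{n\ge0}c_ne^{-n\tau}$, where $c_n>0$. With $q=p-1$, $\mu_n=1+n/s$ and $\zeta=z/s$, this term becomes
\[\frac1{s^2}\sum_{n\ge0}c_n\,\Im\frac{B(\mu_n-\zeta,q)-B(\mu_n,q)}\zeta .\]
The resulting identity extends to $a=s$ by continuity. Indeed, the term $n=0$ is meromorphic with real poles, and the rest converges for $a<s+1$. Since $\Re\zeta\le\min\{1,1/q\}$, every term of the series is positive by Lemma \ref{beta}. So $S(z)\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A. Biswas, E. Topp, \emph{Lipschitz regularity of fractional $p$-Laplacian}, arXiv:2504.09457.
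\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. 338 (2018).
\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. 174 (2011).
\bibitem{GL} P. Garain, E. Lindgren, \emph{Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case}, Math. Ann. 390 (2024).
\bibitem{G} G. Grubb, \emph{Local and nonlocal boundary conditions for $\mu$-transmission and fractional elliptic pseudodifferential operators}, Anal. PDE 7 (2014).
\bibitem{I} A. Iannizzotto, \emph{A survey on boundary regularity for the fractional $p$-Laplacian and its applications}, arXiv:2411.03159.
\bibitem{IM} A. Iannizzotto, S. Mosconi, \emph{Fine boundary regularity for the singular fractional $p$-Laplacian}, arXiv:2402.02448.
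\bibitem{IM2} A. Iannizzotto, S. Mosconi, \emph{On boundary regularity for the fractional $p$-Laplacian with unbounded reactions}, arXiv:2607.28436.
\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016).
\bibitem{IMS1} A. Iannizzotto, S. Mosconi, M. Squassina, \emph{Fine boundary regularity for the degenerate fractional $p$-Laplacian}, J. Funct. Anal. 279 (2020).
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi, E. Lindgren, \emph{Equivalence of solutions to fractional $p$-Laplace type equations}, J. Math. Pures Appl. 132 (2019).
\bibitem{N} K. Nystr\"om, \emph{Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains}, arXiv:2610.21689.
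\bibitem{RS} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).
\bibitem{RS1} X. Ros-Oton, J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016).
\bibitem{RS2} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016).
\bibitem{S} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).
\end{thebibliography}

\end{document}
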